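\documentclass[12pt]{article}

\usepackage[textwidth=80ex,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\lk}{Lk}
\DeclareMathOperator{\st}{St}

\begin{document}

\title{A short proof of the sphericity\\ of hemisphere complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent B.~Schulz proved that removing a closed ball of radius $\pi/2$, or a proper open convex set, from a thick spherical building of positive dimension leaves a non-contractible homotopy Cohen--Macaulay complex. We derive both theorems from one filtration by apartments. No analysis of the equator of the ball is needed.
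\end{abstract}

\noindent Finiteness properties of $S$-arithmetic groups over function fields are usually obtained by filtering a Euclidean building. The relative links of such a filtration are subcomplexes of spherical buildings, and one has to know that they are highly connected. For the links in the early work of H.~Abels and P.~Abramenko this requires the building to be sufficiently thick, see \cite{ab}. B.~Schulz \cite{schulz} found a class of subcomplexes for which three chambers on each panel are enough. His results are the local input for the work of K.-U.~Bux and K.~Wortman on horospheres \cite{bw} and for the rank theorem of K.-U.~Bux, R.~K\"ohl and S.~Witzel \cite{bkw}.

For a subset $M$ of a spherical building $\Delta$, let $\Delta_M$ be the largest subcomplex disjoint from $M$. Schulz's two theorems are the following.

\begin{maintheorem}\label{theorem-a}
Let $M$ be an open convex subset of a spherical building $\Delta$ such that $\Delta_M\neq\emptyset$. Then $\Delta_M$ is homotopy Cohen--Macaulay of dimension $\dim\Delta$. If $\Delta$ is thick and $\dim\Delta\geq1$, then $\Delta_M$ is not contractible.
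\end{maintheorem}

\begin{maintheorem}\label{theorem-b}
Let $M$ be the closed ball of radius $\pi/2$ around a point $x$ of a thick spherical building $\Delta$. Then $\Delta_M$ is homotopy Cohen--Macaulay and not contractible. Its dimension is that of the smallest join factor of $\Delta$ containing $x$.
\end{maintheorem}

\noindent Schulz proves Theorem~\ref{theorem-a} by adding the apartments through a chamber one at a time, in an order due to A.~von Heydebreck \cite[Lemma~3.5]{vh}. He observes that this argument breaks down for a closed ball, and Theorem~\ref{theorem-b} takes up most of his paper. He starts from the complement of the open ball and removes the equator along a filtration defined by a restriction map and a height function. The resulting relative links are contracted inside unions of geodesic cones. Non-contractibility is proved by two further inductions. We know of no other proof of Theorem~\ref{theorem-b}; the later accounts \cite{bgw,bkw,witzel} quote it.

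We show that adding apartments does prove Theorem~\ref{theorem-b}, provided the order is chosen well. All that is needed is that the part contributed by each new apartment contains no two antipodal points of $M$. This can be arranged by starting from a chamber \emph{opposite} to $x$ and using a simple fact about three half-apartments with a common wall (Lemma~\ref{three-roots}). Non-contractibility is read off from the same filtration. The proof also gives a little more. In Theorem~\ref{theorem-a} any convex set without antipodal points may be removed (Proposition~\ref{no-antipodes}). In an irreducible building, Theorem~\ref{theorem-b} holds for every convex subset of the ball (Proposition~\ref{in-ball}).

Section~\ref{sec:coconvex} is a streamlined version of known arguments, given with full proofs. Lemma~\ref{order} is a form of von Heydebreck's lemma. The radial projections in Lemma~\ref{push} come from \cite{schulz} and \cite[Section~3]{bgw}. Lemma~\ref{open-convex}, a version of Lemma~\ref{links}, and the final reduction to irreducible buildings are in \cite{schulz}. The complement of an open ball is also treated in the appendix of \cite{do}. The new step is the choice of the order in Section~\ref{sec:hemisphere}.

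\section{Conventions and standard facts}

\subsection{Simplicial complexes}

Simplices and stars are closed, and complexes carry the weak topology. For a subcomplex $K\subseteq\Delta$ we write $K_M=K\cap\Delta_M$. As in \cite[Section~8]{quillen}, a complex is \emph{$n$-spherical} if it has dimension $n$ and is $(n-1)$-connected. It is \emph{homotopy Cohen--Macaulay} of dimension $n$ if the link of each simplex $\sigma$, the empty one included, is $(n-\dim\sigma-1)$-spherical. For $n\geq1$ this means that the complex is $(n-1)$-connected and that all vertex links are homotopy Cohen--Macaulay of dimension $n-1$.

An $n$-spherical complex is homotopy equivalent to a wedge of $n$-spheres, and links in a join are joins of links. Hence a join of non-contractible homotopy Cohen--Macaulay complexes is again such a complex.

\subsection{Spherical buildings}

Throughout, $\Delta$ is a spherical building of dimension $n$ with its canonical CAT(1) metric $d$. It need not be locally finite, and it is thick only where we say so. Each apartment is the unit sphere of a Euclidean space, triangulated by the walls of an essential finite reflection group $W$. A \emph{root} $\alpha$ is a closed hemisphere bounded by a wall $\partial\alpha$. Its \emph{centre} is the pole of this hemisphere, and $-\alpha$ is the opposite root in a given apartment.

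Two points at distance $\pi$ form an \emph{antipodal pair}. Two points at smaller distance are joined by a unique segment, which lies in every apartment containing them. A set $M$ is \emph{convex} if it contains the segment between any two of its points at distance less than $\pi$. In that case the cone $\mathbb{R}_{\geq0}\cdot(M\cap\Sigma)$ is closed under addition for every apartment $\Sigma$. Balls of radius $\pi/2$ are convex by the CAT(1) inequality.

We use the following textbook facts for $n\geq1$. See \cite[Chapters~1, 3--5 and~12]{abbr}, and \cite[Lemma~4.1]{bw} for (B5).

\begin{itemize}
\item[(B1)] If two apartments share a chamber, their intersection is an intersection of roots of either one, and some isomorphism between them fixes it pointwise.
\item[(B2)] A gallery of reduced type is minimal, is determined by its type and its ends, and lies in every apartment containing its ends. Two opposite chambers lie in a unique apartment. Every reduced word for the longest element of $W$ is the type of a gallery between them, and this gallery crosses each wall of the apartment exactly once.
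\item[(B3)] If $\alpha$ is a root and $E\not\subseteq\alpha$ is a chamber with a panel in $\partial\alpha$, then some apartment contains $\alpha$ and $E$.
\item[(B4)] If one chamber on a panel is opposite to a chamber $F$, then all but one of the chambers on that panel are opposite to $F$.
\item[(B5)] If $\Delta$ is irreducible, its chambers have diameter less than $\pi/2$.
\item[(B6)] The link of a vertex $v$ is a spherical building of dimension $n-1$. For an apartment $\Sigma$ containing $v$, orthogonal projection followed by normalization identifies the apartment $\lk_\Sigma v$ of $\lk v$ with the unit sphere of $v^\perp$.
\end{itemize}

\section{Complements of convex sets}\label{sec:coconvex}

In this section we find a criterion for $\Delta_M$ to be spherical and deduce Theorem~\ref{theorem-a}. We assume $n\geq1$ in Lemmas \ref{order}, \ref{push}, \ref{links} and \ref{open-convex} and in Proposition~\ref{criterion}.

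\subsection{Ordering the apartments}

Fix a chamber $C$ and a reduced word $s_1\cdots s_N$ for the longest element of $W$. A \emph{node of level $j$} is the last chamber of a gallery of type $s_1\cdots s_j$ starting at $C$. By (B2) the nodes form a tree with root $C$. The \emph{children} of a node of level $j-1$ are the other chambers on its $s_j$-panel. If $\Delta$ is thick, there are at least two of them. The nodes of level $N$ are the chambers opposite to $C$, so they correspond to the apartments containing $C$.

Let $\Sigma$ be such an apartment. It contains exactly one node $E_j$ of each level $j$, and $C=E_0,\dots,E_N$ is a gallery. Let $\alpha_j$ be the root of $\Sigma$ that contains $E_{j-1}$ but not $E_j$, and put $H_j=\partial\alpha_j$. Then $H_1,\dots,H_N$ are the walls of $\Sigma$, and $\alpha_1,\dots,\alpha_N$ are the roots containing $C$. The root $\alpha_k$ contains $E_j$ if and only if $k>j$. Therefore (B1) has two consequences.

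\begin{itemize}
\item[(1)] Every apartment containing $C$ and $E_j$ contains $\bigcap_{k>j}\alpha_k$.
\item[(2)] Whether a point lies on $H_k$ does not depend on the apartment through $C$ and that point in which we look.
\end{itemize}

\begin{definition}
Choose a \emph{favourite} child for each node of level less than $N$. For an apartment $\Sigma$ containing $C$ put
\[
J(\Sigma)=\{j\mid E_j\text{ is not the favourite child of }E_{j-1}\},
\qquad
P(\Sigma)=\bigcap_{j\in J(\Sigma)}(-\alpha_j).
\]
We call $P(\Sigma)$ the \emph{piece} of $\Sigma$.
\end{definition}

\noindent Well-order the children of each node so that the favourite comes first. Then order the apartments through $C$ lexicographically by their galleries. This is a well-ordering. The first apartment has $J(\Sigma)=\emptyset$ and $P(\Sigma)=\Sigma$. Every other piece is a proper convex subcomplex of its apartment and contains $E_N$, so it is an $n$-ball.

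\begin{lemma}\label{order}
The union of the apartments preceding $\Sigma$ meets $\Sigma$ in $\bigcup_{j\in J(\Sigma)}\alpha_j$. Thus adding $\Sigma$ to this union amounts to attaching $P(\Sigma)$ along its boundary.
\end{lemma}

\begin{proof}
Let $j\in J(\Sigma)$. By (B3) some apartment contains $\alpha_j$ and the favourite child of $E_{j-1}$. It contains $E_0,\dots,E_{j-1}$, so it precedes $\Sigma$.

Conversely, let $\Sigma'$ precede $\Sigma$, and let $j$ be the first level at which their galleries differ. Then $j\in J(\Sigma)$. The intersection $\Sigma\cap\Sigma'$ contains $E_{j-1}$ but not $E_j$, so it lies in $\alpha_j$ by (B1).
\end{proof}

\subsection{A criterion for sphericity}

\begin{lemma}\label{push}
Let $M$ be convex and let $P=P(\Sigma)$. Suppose that $M\cap P$ is not empty and contains no antipodal pair. If $P=\Sigma$, then $P_M$ is contractible. Otherwise $(\partial P)_M$ is a deformation retract of $P_M$.
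\end{lemma}

\begin{proof}
We first replace $M$ by an open set. Choose a finite set $Q\subseteq M\cap P$ that meets every simplex of $P$ met by $M$. The Euclidean convex hull of $Q$ lies in the cone over $M\cap P$. It avoids $0$, because $M\cap P$ has no antipodal pair. Hence it also avoids the cones over the finitely many simplices of $P_M$. By compactness, so does a small open convex neighbourhood of the hull. The radial image $U\subseteq\Sigma$ of this neighbourhood is open and convex, has no antipodal pair, meets $P$, and satisfies $P_U=P_M$.

Let $B$ be a simplex of $P$ that meets $U$, or let $B=P\neq\Sigma$. As $U$ is open, it contains a point $p$ of the relative interior of $B$. Push the points of $B\setminus U$ away from $p$ along great circles until they reach $\partial B$. By convexity they never enter $U$. This is a strong deformation retraction of $B\setminus U$ onto $\partial B\setminus U$.

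Applying this to the simplices that meet $U$, in order of decreasing dimension, we see that $K\setminus U$ deformation retracts onto $K_U=K_M$ for each subcomplex $K\subseteq P$. If $P\neq\Sigma$, the case $B=P$ now shows that the inclusion $(\partial P)_M\subseteq P_M$ is a homotopy equivalence, and the subcomplex is therefore a deformation retract. If $P=\Sigma$, pushing away from a point $p\in U$ contracts $\Sigma\setminus U$ to $-p$.
\end{proof}

\begin{prop}\label{criterion}
Let $M$ be convex and suppose that no piece contains an antipodal pair of $M$. Then $\Delta_M$ is $(n-1)$-connected. If moreover some piece is disjoint from $M$, then $\Delta_M$ is not contractible.
\end{prop}

\begin{proof}
The apartments through $C$ cover $\Delta$. We build $\Delta_M$ by adding the complexes $\Sigma_M$ in order. The first one is an $n$-sphere if $\Sigma$ misses $M$, and is contractible otherwise, by \ref{push}. By \ref{order}, each later step attaches $P_M$ along $(\partial P)_M$, where $P=P(\Sigma)$. If $P$ meets $M$, this does not change the homotopy type, by \ref{push}. If $P$ misses $M$, it attaches an $n$-cell. So all stages are $(n-1)$-connected by transfinite induction; limit stages are covered by the compactness of spheres.

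Attaching an $n$-cell to an $(n-1)$-connected complex creates a non-zero $n$-cycle. Hence any piece that misses $M$ gives such a cycle in $\Delta_M$. It is not a boundary, since there are no $(n+1)$-simplices.
\end{proof}

\subsection{Proof of Theorem A}

\begin{lemma}\label{links}
Let $M$ be convex and let $v\notin M$ be a vertex such that $M\cap\st v$ contains no antipodal pair. Then the link of $v$ in $\Delta_M$ is $(\lk v)_{M'}$ for a convex set $M'\subseteq\lk v$ without antipodal pairs. Here convexity and antipodes refer to the building $\lk v$.
\end{lemma}

\begin{proof}
Let $M'$ be the image of $M\cap\st v$ under the radial projection from $v$ to $\lk v$. A simplex $\tau$ of $\lk v$ meets $M'$ if and only if $v*\tau$ meets $M$. This gives the description of the link.

Let $a,b\in M\cap\st v$ have images $a',b'$. Choose an apartment $\Sigma$ with $a,b\in\st_\Sigma v$. This star is the intersection of the roots having $v$ in their interior, so it is convex and misses $-v$. The points $a,b$ are not antipodal, and the segment between them lies in $M\cap\st_\Sigma v$. Hence no positive linear combination of $a$ and $b$ is a multiple of $v$. By (B6), the points $a',b'$ are not antipodal, and the segment from $a$ to $b$ projects onto the segment from $a'$ to $b'$.
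\end{proof}

\begin{prop}\label{no-antipodes}
If $M$ is convex and contains no antipodal pair, then $\Delta_M$ is homotopy Cohen--Macaulay of dimension $n$. If $\Delta$ is thick, then $\Delta_M$ is not contractible.
\end{prop}

\begin{proof}
If $n=0$, then $M$ has at most one point and the claims are clear. Let $n\geq1$. By \ref{criterion}, applied with any choices, $\Delta_M$ is $(n-1)$-connected. Its vertex links are homotopy Cohen--Macaulay of dimension $n-1$ by \ref{links} and induction. This proves the first claim.

Now let $\Delta$ be thick. Take a chamber $D$ of $\Delta_M$ and let $C$ be opposite to $D$. Choose the favourites so that none of them lies on the gallery of nodes from $C$ to $D$. The apartment through $C$ and $D$ then has $J=\{1,\dots,N\}$, so its piece is $D$. Apply \ref{criterion} again.
\end{proof}

\begin{lemma}\label{open-convex}
An open convex set $M$ that contains an antipodal pair is all of $\Delta$.
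\end{lemma}

\begin{proof}
An apartment containing an antipodal pair $y,z$ of $M$ lies in $M$, because each of its points other than $z$ is on a segment from $y$ to a point close to $z$. So $M$ contains an apartment.

Let $\Sigma\subseteq M$ be any apartment and let $E$ be adjacent to a chamber of $\Sigma$. By (B3), $E$ lies in an apartment that shares a root with $\Sigma$. This root contains an antipodal pair, so the new apartment lies in $M$ too. The lemma follows by induction along galleries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-a}]
There is nothing to prove for $n=0$. For $n\geq1$, the set $M$ is proper because $\Delta_M\neq\emptyset$. Now combine \ref{open-convex} and \ref{no-antipodes}.
\end{proof}

\section{Hemisphere complexes}\label{sec:hemisphere}

A closed ball of radius $\pi/2$ does contain antipodal pairs when $n\geq1$. To apply \ref{criterion} we must choose the chamber, the word and the favourites so that no such pair lies in a piece.

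\subsection{Two lemmas on walls}

\begin{lemma}\label{three-roots}
Let $n\geq1$, let $M$ be convex, and let $\alpha$ be a root whose centre is not in $M$. Among the apartments containing $\alpha$, at most one contains an antipodal pair of $M$ that does not lie on $\partial\alpha$.
\end{lemma}

\begin{proof}
Suppose that two distinct apartments $\alpha\cup\beta$ and $\alpha\cup\beta'$ contain such pairs, where $\beta,\beta'$ are the roots opposite to $\alpha$. Then $\beta\cup\beta'$ is an apartment as well. Indeed, by (B3) some apartment contains $\beta$ and a chamber of $\beta'$ with a panel in $\partial\alpha$, and by (B1) it contains all of $\beta'$.

Let $m,b,b'$ be the centres of $\alpha,\beta,\beta'$. In each of the three apartments, the two centres that occur are opposite unit vectors orthogonal to the common wall. After positive rescaling, the two antipodal pairs are
\[
u+m,\ -u+b\qquad\text{and}\qquad u'+m,\ -u'+b',
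\]
with $u,u'$ in the linear span of the wall. These four vectors lie in the cone over $M$. Adding in the apartment $\beta\cup\beta'$, we find that this cone contains
\[
(-u+b)+(-u'+b')=-(u+u').
\]
Adding in $\alpha\cup\beta$, we find that it contains $(u+m)+(u'+m)-(u+u')=2m$. So $m\in M$, a contradiction.
\end{proof}

\begin{lemma}\label{two-points}
For any two points $c,y$ of an irreducible apartment, some wall contains neither of them.
\end{lemma}

\begin{proof}
Let $V$ be the span of the normals of the walls that miss $c$. It is not zero, since $W$ is essential. A reflection fixing $c$ permutes these walls, and every other reflection has its normal in $V$. So $V$ is $W$-invariant, and by irreducibility it is the whole space. Hence $y$ is not orthogonal to all of these normals.
\end{proof}

\subsection{Choosing the order}

In this subsection $\Delta$ is thick and irreducible, $n\geq1$, and $M$ is a convex subset of the closed ball of radius $\pi/2$ around $x$.

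\medskip\noindent\emph{The chamber.} Let $F$ be a chamber containing $x$, let $C$ be opposite to $F$, and let $c\in C$ be the antipode of $x$.

\medskip\noindent\emph{The word.} The stabilizer of $c$ in $W$ is a standard parabolic subgroup. Let $\ell\geq0$ be the length of its longest element, and let $s_1\cdots s_N$ begin with a reduced word for that element. In each apartment through $C$, the walls containing $c$ are then exactly $H_1,\dots,H_\ell$. For $j>\ell$ the point $c$ is interior to $\alpha_j$. So the centre of $\alpha_j$ has distance less than $\pi/2$ from $c$, and hence more than $\pi/2$ from $x$. Therefore
\begin{itemize}
\item[(3)] for $j>\ell$, the centre of $\alpha_j$ is not in $M$.
\end{itemize}

\begin{definition}
A node $E$ of level $j\geq1$ is \emph{bad} if some apartment through $C$ and $E$ contains an antipodal pair of $M$ that lies on $H_k$ for all $k>j$, but not on $H_j$.
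\end{definition}

\noindent By (1) and (2), the same pair then has this property in \emph{every} apartment through $C$ and $E$.

\begin{lemma}\label{one-bad}
A node of level at least $\ell$ has at most one bad child.
\end{lemma}

\begin{proof}
Let $E\neq E'$ be children of the same node, of level $j>\ell$. Choose an apartment $\Sigma$ through $C$ and $E$, and let $\alpha$ be its root $\alpha_j$. By (B3) there is an apartment $\Sigma'\neq\Sigma$ containing $\alpha$ and $E'$. It contains $C$, and its $j$-th wall is again $\partial\alpha$. If $E$ and $E'$ were both bad, then $\Sigma$ and $\Sigma'$ would both contain an antipodal pair of $M$ off $\partial\alpha$. This is impossible by (3) and \ref{three-roots}.
\end{proof}

\noindent\emph{The favourites.} Every node of level less than $N$ has at least two children. So by (B4) there is a gallery of nodes $C=D_0,D_1,\dots,D_N$ all of which are opposite to $F$. We make the following choices, the second of which is possible by \ref{one-bad}.
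\begin{itemize}
\item The favourite child of $D_{j-1}$ is different from $D_j$.
\item For every other node of level at least $\ell$, the favourite child is not bad.
\end{itemize}
The remaining favourites are arbitrary. The first rule will produce a cycle, and the second keeps antipodal pairs out of the pieces.

\begin{prop}\label{good-order}
With these choices, no piece contains an antipodal pair of $M$, and some piece is disjoint from $M$.
\end{prop}

\begin{proof}
Suppose that $P(\Sigma)$ contains an antipodal pair $y,-y$ of $M$. An antipodal pair in a root lies on its wall, so $y\in H_k$ for all $k\in J(\Sigma)$. Let $j$ be the largest index with $y\notin H_j$. By \ref{two-points} it exists and satisfies $j>\ell$. The node $E_j$ is bad by the choice of $j$. It is also the favourite child of $E_{j-1}$, because $j\notin J(\Sigma)$. This forces $E_{j-1}=D_{j-1}$. Then $E_i=D_i$ for all $i<j$, and so $1,\dots,j-1\in J(\Sigma)$. Thus $y$ lies on every wall except $H_j$. This contradicts \ref{two-points}, applied to $y$ and a point of $H_j$.

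The apartment through $C$ and $D_N$ has $J=\{1,\dots,N\}$, so its piece is $D_N$. This chamber contains an antipode of $x$. By (B5), all its points have distance more than $\pi/2$ from $x$.
\end{proof}

\subsection{Proof of Theorem B}

\begin{prop}\label{in-ball}
Let $\Delta$ be thick and irreducible, and let $M$ be a convex subset of a closed ball of radius $\pi/2$. Then $\Delta_M$ is homotopy Cohen--Macaulay of dimension $n$ and not contractible.
\end{prop}

\begin{proof}
For $n=0$ the ball is a single point and \ref{no-antipodes} applies. Let $n\geq1$. By \ref{good-order} and \ref{criterion}, the complex $\Delta_M$ is $(n-1)$-connected and not contractible. By (B5) the star of a vertex contains no antipodal pair. So \ref{links} and \ref{no-antipodes} show that the vertex links of $\Delta_M$ are homotopy Cohen--Macaulay of dimension $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-b}]
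Every simplex lies in an apartment with $x$, and there the complement of $M$ is an open hemisphere. Hence $\Delta_M$ is the full subcomplex on the vertices $v$ with $\cos d(x,v)<0$.

Write $\Delta=\Delta_1*\cdots*\Delta_r$ as a join of irreducible buildings. In any apartment containing $x$, the factors span mutually orthogonal subspaces, and $x=\sum_{i\in I}t_ix_i$ with $t_i>0$ and $x_i\in\Delta_i$. The non-empty set $I$, the numbers $t_i$ and the points $x_i$ depend only on $x$. For a vertex $v$ of $\Delta_i$ we get
\[
\cos d(x,v)=
\begin{cases}
t_i\cos d(x_i,v)&\text{if }i\in I,\\
0&\text{otherwise.}
\end{cases}
\]
Thus $\Delta_M$ is the join of the complexes $(\Delta_i)_{M_i}$ for $i\in I$, where $M_i\subseteq\Delta_i$ is the closed ball of radius $\pi/2$ around $x_i$. By \ref{in-ball}, each of them is a non-contractible homotopy Cohen--Macaulay complex of dimension $\dim\Delta_i$. So $\Delta_M$ is non-contractible and homotopy Cohen--Macaulay. Its dimension is that of the join of the $\Delta_i$ with $i\in I$, which is the smallest join factor containing $x$.
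\end{proof}

\end{document}
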